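\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\su}{\mathsf u}
\newcommand{\sL}{\mathsf L}
\newcommand{\fn}{\mathfrak n}
\newcommand{\tn}[1]{{|\!|\!|#1|\!|\!|}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Sharp thresholds for the inviscid PE with random diffusion]{Sharp thresholds for regularization by noise in the inviscid primitive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

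\begin{document}

\begin{abstract}
Hu, Lin and Liu proved that the It\^o noise $\nu|\nabla|^sV\,dW$ makes the inviscid primitive equations well-posed in the Gevrey class of order $1/s$ when $\frac45<s\le1$. They asked about smaller $s$ and about Sobolev spaces. We answer both questions. For $0\le s\le1$, the system is locally well-posed in the Besov space $B^r_{2,p}$, $r>0$, if and only if $s>\frac12$, $r\ge3-2s$ and $p<1$. For $s\ge\frac12$, all data in $H^r$ with $r>3-2s$ generate global solutions with high probability once $\nu$ is large. For $s<\frac12$, the system is ill-posed in Sobolev spaces and in every Gevrey class of order greater than one, while analytic data still generate global solutions with high probability. The positive results in Sobolev spaces rest on a parabolic smoothing estimate for moments of order less than one.
\end{abstract}

\maketitle

\section{Introduction}

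This paper concerns the three-dimensional inviscid primitive equations (PE), or hydrostatic Euler equations, driven by random diffusion:
\begin{subequations}\label{PE}
\begin{align}
&dV+(V\cdot\nabla_hV+w\partial_zV+\nabla_h\mathsf p)\,dt=\nu|\nabla|^sV\,dW_t,\\
&\partial_z\mathsf p=0,\\
&\nabla_h\cdot V+\partial_zw=0.
\end{align}
\end{subequations}
The unknowns are the horizontal velocity $V$, the vertical velocity $w$ and the pressure $\mathsf p$, and $\nabla_h$ is the horizontal gradient. The process $W$ is a real Brownian motion, the noise is taken in the It\^o sense, $\nu>0$ and $0\le s\le1$. We work on $\mathbb T^3=\mathbb R^3/\mathbb Z^3$, with $V$ even and $w$ odd in $z$.

The PE model geophysical flows whose depth is small compared with their width. Since $w$ is recovered from $\nabla_h\cdot V$, the nonlinearity loses a derivative. Hu, Lin and Liu \cite{HLL} showed that noise can compensate for this loss. For $s\in(\frac45,1]$ and $\sigma\in(\frac8{5s},2)$, they proved that data in the Gevrey class $\G^{\sigma,s}_{\alpha+\eta}$, of order $1/s$ and radius $\alpha+\eta$, have local solutions in $\G^{\sigma,s}_\eta$. These solutions are global with probability at least $1-\varepsilon$ if $\alpha=4\log(1/\varepsilon)$ and $\nu$ is large. They left open the range $0<s\le\frac45$ and the case of Sobolev data. The following theorem settles both. The spaces and the notion of well-posedness are defined in Section~\ref{sec:pre}.

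\begin{theorem}\label{thm:main}
Let $\nu>0$ and $s\in[0,1]$.
\begin{itemize}
\item (Local theory, Theorems~\ref{thm:local} and~\ref{thm:ill}.) Let $r,p\in(0,\infty)$. System \eqref{PE} is locally well-posed in $B^r_{2,p}$ if and only if
\[
s>\tfrac12,\qquad r\ge3-2s,\qquad p<1.
\]
\item (Global theory, Theorem~\ref{thm:global}.) Let $s\ge\frac12$, $r\ge3-2s$ and $0<p<1$. Every $V_0\in B^r_{2,p}$ generates a unique global solution with probability at least
\[
1-C_{s,r,p}\big(\nu^{-2}\|V_0\|_{B^r_{2,p}}\big)^p.
\]
This solution is analytic for $t>0$ and decays exponentially.
\item (Noise of low order, Theorems~\ref{thm:analytic} and~\ref{thm:ill}.) Let $s<\frac12$. Arbitrarily small data exhibit norm inflation in Sobolev spaces and in every Gevrey class of order greater than one, whatever finite loss of derivatives or proportional loss of radius is allowed. Analytic data generate global solutions with probability tending to one as $\nu\to\infty$.
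\end{itemize}
\end{theorem}

Since $H^r\subset B^{r'}_{2,p}\subset H^{r'}$ for $r'<r$ and $p<1$, the first two items apply to all data in $H^r$ with $r>3-2s$. The price is an arbitrarily small loss of derivatives at $t=0$, and Proposition~\ref{prop:p} shows that this loss really occurs. The positive statements in these two items also hold with a Gevrey weight of any order and radius. They therefore contain the random diffusion theorem of \cite{HLL}, with no lower bound on the radius (Remark~\ref{rem:compare}). At $s=\frac12$ the outcome depends on the size of the data relative to $\nu^2$: small data are well-posed, and norm inflation occurs near large shear flows.

With full viscosity, the deterministic PE are globally well-posed in $H^1$ \cite{CT}, which is our threshold at $s=1$. Without viscosity they are locally well-posed for analytic data \cite{KTVZ,GILT}, and solutions can blow up \cite{CINT,Wong}. Renardy \cite{Ren} found the shear instability behind their ill-posedness, and Han-Kwan and Nguyen \cite{HN} showed that the solution map is not H\"older continuous in Sobolev spaces. For the two-dimensional PE with deterministic dissipation $|\partial_x|^\alpha$, Abdo, Lin and Tan \cite{ALT} located the transition to well-posedness at $\alpha=1$, with a dichotomy between small and large data there. Our threshold $2s=1$ is the stochastic counterpart of theirs. Sobolev solutions of the fractionally dissipated PE with transport noise were constructed in \cite{HLL2}. System \eqref{PE} has no such dissipation, and the It\^o correction in its $L^2$ energy balance has the unfavorable sign.

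Random diffusion was introduced by Buckmaster, Nahmod, Staffilani and Widmayer \cite{BNSW}, following the work of Glatt-Holtz and Vicol \cite{GV} on the case $s=0$. It was developed for a large class of active scalars in \cite{RS,ARS}, where the condition $s>\frac12$ also appears. These papers and \cite{HLL} conjugate the equation by $e^{-\nu W_t|\nabla|^s}$, which calls for Gevrey data. Our starting point is instead the identity
\[
\E\big(e^{\lambda W_t-\lambda^2t/2}\big)^p=e^{-p(1-p)\lambda^2t/2}.
\]
It suggests that the noise alone is parabolic of order $2s$ in $L^p(\Omega)$ when $p<1$. Brze\'zniak and Veraar \cite{BV} discovered that parabolicity depends on $p$ for such noise, in linear equations with a Laplacian and $p>1$. We prove a maximal regularity estimate for $p<1$ and use it to build a random frequency envelope, in the spirit of \cite{Tao}. The nonlinear problem is then solved path by path under this envelope.

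For the negative results, we treat $s\le\frac12$ with Renardy's instability and the analytic strategy of \cite{HN}. We treat $r<3-2s$ by letting a large vertical velocity mix an oscillating wave; see \cite{Luo} for norm inflation by mixing in the Euler and Navier--Stokes equations. The obstruction for $p\ge1$ is linear and purely stochastic.

Section~\ref{sec:pre} fixes the setting. Section~\ref{sec:diff} treats $s\ge\frac12$, Section~\ref{sec:an} constructs analytic solutions, and Section~\ref{sec:ill} contains the counterexamples. Section~\ref{sec:con} lists what remains open.

\section{Preliminaries}\label{sec:pre}

We write $x=(x',z)$, and $k=(k',k_3)\in2\pi\mathbb Z^3\setminus\{0\}$ for frequencies. We set $A=|\nabla|$, $\langle m\rangle=\max(1,|m|)$ and $\|\cdot\|=\|\cdot\|_{L^2}$. Let $H$ be the space of $\mathbb R^2$-valued $L^2$ fields that are even in $z$, have zero mean, and satisfy $\nabla_h\cdot\int_0^1V\,dz=0$. All spaces of velocity fields are intersected with $H$, and initial data are deterministic.

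Let $\Delta_j$, $j\ge0$, be the Fourier projection onto the shell $2^j\le|k|/2\pi<2^{j+1}$. For $\eta\ge0$ and $\theta\in(0,1]$, define
\[
\|f\|_{B^r_{2,p}}=\Big(\sum_{j\ge0}2^{rpj}\|\Delta_jf\|^p\Big)^{1/p},\qquad
\|f\|_{X^{r,p}_{\eta,\theta}}=\|e^{\eta A^\theta}f\|_{B^r_{2,p}},
\]
with a supremum when $p=\infty$. Thus $X^{r,p}_{0,\theta}=B^r_{2,p}$ and $B^r_{2,2}=H^r$, and the class $\G^{\sigma,s}_\eta$ of \cite{HLL} is $X^{\sigma s,2}_{\eta,s}$.

For $U\in H$, the vertical velocity $w(U)=-\int_0^z\nabla_h\cdot U$ is odd. Its coefficients are $\hat w_\xi=-\xi'\cdot\hat U_\xi/\xi_3$ for $\xi_3\ne0$, and $\hat w_\xi=0$ otherwise. The hydrostatic Leray projection $\mathcal P$ has symbol $\mathcal P_k$ equal to the identity if $k_3\neq0$, and to the projection onto $(k')^\perp$ if $k_3=0$. With $B(U,V)=\mathcal P(U\cdot\nabla_hV+w(U)\partial_zV)$, system \eqref{PE} becomes
\begin{equation}\label{eq:abs}
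dV+B(V,V)\,dt=\nu A^sV\,dW_t,\qquad V(0)=V_0,
\end{equation}
where
\begin{equation}\label{eq:B}
\widehat{B(U,V)}_k=i\,\mathcal P_k\sum_{\xi+\zeta=k}(\hat U_\xi\cdot\zeta'+\hat w_\xi\zeta_3)\hat V_\zeta.
\end{equation}
The vector $(\hat U_\xi,\hat w_\xi)$ is orthogonal to $\xi$ and has length at most $|\xi||\hat U_\xi|/\langle\xi_3\rangle$. Hence
\begin{equation}\label{eq:symbol}
|\hat U_\xi\cdot\zeta'+\hat w_\xi\zeta_3|\le\frac{|\xi|\min(|\zeta|,|k|)}{\langle\xi_3\rangle}\,|\hat U_\xi|.
\end{equation}

Let $W$ be a Brownian motion for a filtration $(\mathcal F_t)$ satisfying the usual conditions. A \emph{solution} $(V,\tau)$ consists of a stopping time $\tau$ and an adapted process on $[0,\tau]$ whose Fourier coefficients satisfy \eqref{eq:abs}. Its paths must be continuous in $H$ and locally square integrable in $H^{1/2}$. When $\tau=\infty$, the interval $[0,\tau]$ means $[0,\infty)$. By It\^o's formula, \eqref{eq:abs} is equivalent to the pathwise identity
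\begin{equation}\label{eq:mild}
V(t)=S(t,0)V_0-\int_0^tS(t,u)B(V,V)(u)\,du,
\end{equation}
where $S(t,u)$ has symbol
\[
S_k(t,u)=\exp\big(\nu|k|^s(W_t-W_u)-\tfrac12\nu^2|k|^{2s}(t-u)\big).
\]
We call \eqref{eq:abs} \emph{locally well-posed} in a space $X$ if the following hold for every $V_0\in X$.
\begin{itemize}
\item[(W1)] There is a solution $(V,\tau)$, continuous in $X$, with $\tau>0$ almost surely.
\item[(W2)] Any two solutions that start at $V_0$ and are continuous in $X$ agree while both are defined.
\item[(W3)] The time $\tau$ in (W1) can be chosen with the following property. If $V_0^n\to V_0$ in $X$, there are solutions $(V^n,\tau^n)$, continuous in $X$, such that $\PP(\tau^n\ge\tau\wedge1)\to1$ and $\sup_{t\le\tau^n\wedge\tau\wedge1}\|V^n-V\|_X\to0$ in probability.
\end{itemize}

For a nonnegative sequence $u=(u_i)_{i\ge0}$, put
\[
b_l(u)=2^l\sum_{i\le l}4^iu_i.
\]
The following estimate is proved in the appendix.

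\begin{lemma}\label{lem:bil}
Let $M$ be a Fourier multiplier with positive symbol such that $M(\xi+\zeta)\le M(\xi)M(\zeta)$. Put $u_i=\|M\Delta_iU\|$ and $v_i=\|M\Delta_iV\|$. Then, with an absolute constant $C_0$,
\[
\|M\Delta_jB(U,V)\|\le C_0\sum_{l\ge j-1}4^{j-l}\big(b_l(u)v_l+b_l(v)u_l\big).
\]
\end{lemma}

\section{Random diffusion of order at least one half}\label{sec:diff}

In this section $s\in[\frac12,1]$ and $p\in(0,1)$. We use two parameters, $L\ge0$ and $0\le\kappa\le(1-p)/(16\pi)$. Constants never depend on $\nu$, $L$ or the shell. Put
\[
\lambda_j=\nu2^{sj},\qquad\omega_j=\lambda_j^2+L.
\]
On the $j$th shell we have $\lambda_j\le\nu|k|^s\le4\pi\lambda_j$ and $\nu^2|k|\le4\pi\lambda_j^2$.

\subsection{Linear estimates}
Define
\[
K_j(t,u)=\max_{k\text{ in shell }j}e^{\kappa\nu^2|k|(t-u)}S_k(t,u),\qquad
\mathcal K_jf(t)=\int_0^tK_j(t,u)f(u)\,du.
\]
Divide $[0,\infty)$ into the intervals $I_{j,n}=[n/\omega_j,(n+1)/\omega_j)$, and for $f\ge0$ set
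\[
[f]_j=\sum_{n\ge0}\sup_{t\in I_{j,n}}\big(e^{-Lt}f(t)\big)^p,\qquad
\{f\}_j=\sum_{n\ge0}\Big(\int_{I_{j,n}}e^{-Lt}f(t)\,dt\Big)^p.
\]
Both quantities are countably subadditive because $p<1$. An interval of the $l$th grid meets at most $2+\omega_j/\omega_l$ intervals of the $j$th grid. Therefore, for all $j$ and $l$,
\begin{equation}\label{eq:grid}
[f]_j\le3\max(1,\omega_j/\omega_l)[f]_l,\qquad
\{\omega_lf\}_j\le3\max(1,\omega_j/\omega_l)[f]_l.
\end{equation}

The next lemma says that $\mathcal K_j$ gains a factor $\omega_j^{-1}$, as it would for a parabolic equation.

\begin{lemma}\label{lem:max}
There is $C_1=C_1(p)$ such that, for all nonnegative progressively measurable $f$,
\[
\E[K_j(\cdot,0)]_j\le C_1,\qquad\E[\mathcal K_jf]_j\le C_1\,\E\{f\}_j.
\]
\end{lemma}

\begin{proof}
We drop the index $j$ and write $t_n=n/\omega$, $\tilde K(t,u)=e^{-L(t-u)}K(t,u)$ and $\tilde f(u)=e^{-Lu}f(u)$. For $u\le v\le t$ we have $\tilde K(t,u)\le\tilde K(t,v)\tilde K(v,u)$. The process $\tilde K(u+\cdot,u)$ is independent of $\mathcal F_u$, and its law does not depend on $u$. Moreover,
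\[
G(u):=\sup_{u\le t\le u+1/\omega}\tilde K(t,u)\le C\exp\Big(4\pi\lambda\sup_{u\le t\le u+1/\omega}(W_t-W_u)\Big),
\]
so $\E G(u)\le C$ by the reflection principle.

Let $g=W_t/\sqrt t$ and $x=\lambda\sqrt t$. Completing the square gives
\[
\sup_{\mu\ge\lambda}e^{\mu W_t-\mu^2t/2}\le e^{xg-x^2/2}+e^{g^2/2}\one_{g\ge x}.
\]
The $p$th moment of the right side is at most $e^{-p(1-p)x^2/2}+(1-p)^{-1/2}e^{-(1-p)x^2/2}$. The restriction on $\kappa$ then yields $\E\tilde K(t,0)^p\le Ce^{-p(1-p)\omega t/4}$. Since $\sup_{I_n}\tilde K(\cdot,0)\le\tilde K(t_n,0)G(t_n)$ and the two factors are independent, summation over $n$ proves the first bound.

For the second bound, set
\[
Z_m=\int_{I_m}\sup_{u\le t\le t_{m+1}}\tilde K(t,u)\,\tilde f(u)\,du,\qquad
F(u)=\int_{t_m}^u\tilde f,\qquad F_m=F(t_{m+1}).
\]
We compare $Z_m$ with $F_m$ by Lenglart's domination argument \cite{Len}. For $x>0$,
\[
Z_m\wedge x\le\int_{I_m}G(u)\tilde f(u)\one_{F(u)\le x}\,du+x\one_{F_m>x}.
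\]
As $G(u)$ is independent of $\mathcal F_u$, it follows that $\E(Z_m\wedge x)\le C\,\E(F_m\wedge x)$. Integrating against $x^{p-2}dx$ gives $\E Z_m^p\le C\,\E F_m^p$. Finally, for $t\in I_n$,
\[
e^{-Lt}\mathcal Kf(t)\le Z_n+\sum_{m<n}\tilde K(t,t_{m+1})Z_m,
\]
and $Z_m$ is $\mathcal F_{t_{m+1}}$-measurable. Take $p$th powers and suprema, and sum over $n$. By independence,
\[
\E[\mathcal Kf]\le\big(1+\E[K(\cdot,0)]\big)\sum_m\E Z_m^p\le C\,\E\{f\}.\qedhere
\]
\end{proof}

For a sequence $y=(y_j)$ of nonnegative progressively measurable processes, define
\[
\tn y_\rho^p=\sum_j2^{\rho pj}\E[y_j]_j,\qquad
(\mathcal Ty)_j=\mathcal K_j\Big(\sum_{l\ge j-1}4^{j-l}\omega_ly_l\Big),\qquad
(\mathcal Ry)_l=\sum_{i\le l}4^{i-l}y_i.
\]

\begin{lemma}\label{lem:TR}
If $\rho>-2$, then $\tn{\mathcal Ty}_\rho\le C\tn y_\rho$. If $(2-\rho)p>2s$, then $\tn{\mathcal Ry}_\rho\le C\tn y_\rho$. The constants depend only on $s$, $p$ and $\rho$.
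\end{lemma}

\begin{proof}
For $l\ge j-1$ we have $\omega_j/\omega_l\le4$. Lemma~\ref{lem:max} and \eqref{eq:grid} give
\[
\tn{\mathcal Ty}_\rho^p\le12C_1\sum_l2^{\rho pl}\E[y_l]_l\sum_{j\le l+1}2^{(\rho+2)p(j-l)}.
\]
For $i\le l$ we have $\omega_l/\omega_i\le2^{2s(l-i)}$, so \eqref{eq:grid} gives
\[
\tn{\mathcal Ry}_\rho^p\le3\sum_i2^{\rho pi}\E[y_i]_i\sum_{l\ge i}2^{(2s-(2-\rho)p)(l-i)}.
\]
The inner sums are bounded under the stated conditions.
\end{proof}

\subsection{Local existence}
We measure the strength of the nonlinearity by
\[
m_L(u)=\sup_l\frac{b_l(u)}{\omega_l},
\]
and write $m_L(V)$ when $u_i=\|\Delta_iV\|$. This functional is monotone and subadditive. Since $2s\ge1$,
\begin{equation}\label{eq:mL}
m_L(u)\le m_0(u)\le\nu^{-2}\sum_i2^{(3-2s)i}u_i.
\end{equation}
If $s>\frac12$ and the last sum is finite, then $m_L(u)\downarrow0$ as $L\to\infty$. Indeed, $b_l(u)\le C2^l$ for finitely supported $u$, and \eqref{eq:mL} controls the tail in general.

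We begin with a stability estimate in a weak norm.

\begin{proposition}\label{prop:stab}
There is $\delta_0=\delta_0(s)>0$ with the following property. Let $L>0$, and let $(V,\tau)$ and $(V',\tau)$ be solutions with $m_L(V),m_L(V')\le\delta_0$ on $[0,\tau)$. Put $d_j=\one_{[0,\tau)}\|\Delta_j(V-V')\|$. Then, with $p=\frac9{10}$,
\[
\tn d_{-3/2}\le C\|V_0-V_0'\|.
\]
\end{proposition}

\begin{proof}
Take $\kappa=0$. On $[0,\tau)$, the hypothesis gives $8^l\|\Delta_lV\|\le\delta_0\omega_l$, and the same for $V'$. Hence $d_l\le C_{\nu,L}2^{-l}$ and $[d_l]_l\le C_{\nu,L}2^{(2-p)l}$. Since $\frac52p>2$, the quantity $\tn d_{-3/2}$ is finite.

Write $B(V,V)-B(V',V')=B(V,V-V')+B(V-V',V')$, and note that $b_l(d)=8^l(\mathcal Rd)_l$. Lemma~\ref{lem:bil} and \eqref{eq:mild} give
\[
d_j\le K_j(\cdot,0)\|\Delta_j(V_0-V_0')\|+2C_0\delta_0\big(\mathcal T(d+\mathcal Rd)\big)_j.
\]
Both parts of Lemma~\ref{lem:TR} apply with $\rho=-\frac32$. For small $\delta_0$, the last term is absorbed.
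\end{proof}

For the rest of the section, fix $p\in(0,1)$, $r\ge3-2s$, $\eta\ge0$ and $\theta\in(0,1]$. Set
\[
X=X^{r,p}_{\eta,\theta},\qquad\kappa=\frac{1-p}{16\pi},\qquad M_t=\exp(\eta A^\theta+\kappa\nu^2tA).
\]
The weight $M_t$, of the type used by Foias and Temam \cite{FT}, satisfies the hypothesis of Lemma~\ref{lem:bil}.

\begin{proposition}\label{prop:exist}
There are $C$ and $\delta_1\in(0,\delta_0/2]$, depending only on $s,r,p$, with the following property. Let $V_0\in X$, $L\ge0$ and $a_j=\|M_0\Delta_jV_0\|$. Then there is a nonnegative adapted sequence $y$, depending linearly and monotonically on $a=(a_j)$, such that $y(0)=a$ and
\begin{equation}\label{eq:y}
\tn y_r\le C\|V_0\|_X.
\end{equation}
The process $(2^{rj}y_j)_j$ is continuous in $\ell^p$. Moreover, with $\sigma=\inf\{t:m_L(y(t))\ge\delta_1\}$, there is a solution $(V,\sigma)$ such that $M_tV(t)$ is continuous in $B^r_{2,p}$ and
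\[
\|M_t\Delta_jV(t)\|\le y_j(t)\qquad(t\le\sigma,\ j\ge0).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:TR}, there is $\delta>0$ such that $\tn{\delta\mathcal Tf}_r^p\le\frac12\tn f_r^p$ for all $f$. Put $y^0_j=a_jK_j(\cdot,0)$ and $y=\sum_{n\ge0}(\delta\mathcal T)^ny^0$. Then \eqref{eq:y} follows from Lemma~\ref{lem:max}, and
\begin{equation}\label{eq:env}
y=y^0+\delta\mathcal Ty.
\end{equation}
Almost surely, $\sum_j2^{rpj}\sup_{t\le T}y_j^p<\infty$ for every $T$. In particular, the integrands in $\mathcal Ty$ are locally bounded. Thus each $y_j$ is continuous with $y_j(0)=a_j$, and continuity in $\ell^p$ follows by dominated convergence. By \eqref{eq:mL}, $m_L(y)$ is continuous, so $\sigma$ is a stopping time.

Take $\delta_1=\min(\delta/(8C_0),\delta_0/2)$. On $[0,\sigma]$, consider the Picard iterates of \eqref{eq:mild}, starting from $V^0=0$. Suppose that $\|M_t\Delta_jU\|\le y_j$ and $\|M_t\Delta_jU'\|\le cy_j$ for all $j$. By Lemma~\ref{lem:bil},
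\[
\Big\|M_t\Delta_j\int_0^tS(t,u)B(U,U')\,du\Big\|\le2cC_0\delta_1(\mathcal Ty)_j\le\frac c4\,\delta(\mathcal Ty)_j,
\]
and the same holds for $B(U',U)$. Using \eqref{eq:env}, we obtain by induction
\[
\|M_t\Delta_jV^n\|\le y_j,\qquad\|M_t\Delta_j(V^{n+1}-V^n)\|\le2^{-n}y_j.
\]
The iterates are adapted, and $M_tV^n$ converges locally uniformly in $B^r_{2,p}$. The limit solves \eqref{eq:mild}.
\end{proof}

\begin{theorem}\label{thm:local}
If $s>\frac12$, then \eqref{eq:abs} is locally well-posed in $X$. If $s=\frac12$, then (W1) and (W3) hold whenever $\|V_0\|_X<\delta_1\nu^2/2$. In both cases the solution is analytic for $t>0$, and it is unique among solutions that are continuous in $B^{3-2s}_{2,1}$.
\end{theorem}

\begin{proof}
Choose $L$ with $m_L(a)<\delta_1/2$. This is possible for $s>\frac12$ by taking $L$ large, and for $s=\frac12$ by \eqref{eq:mL}. Then
\[
\tau=\inf\{t:m_L(y(t))\ge\delta_1/2\}\le\sigma
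\]
is positive almost surely. Proposition~\ref{prop:exist} gives (W1) and analyticity.

Let $V'$ be another solution with the same data, continuous in $B^{3-2s}_{2,1}$. Apply Proposition~\ref{prop:stab} with $L+1$ in place of $L$. It shows that $V'=V$ until $m_{L+1}(V')$ reaches $\delta_0$. Since $m_{L+1}(V)\le\delta_0/2$, continuity prevents this from happening while both are defined. Now let $s>\frac12$, and let $V,V'$ be any two solutions with the same data that are continuous in $B^{3-2s}_{2,1}$. For each integer $n\ge1$, they agree until $m_n(V)+m_n(V')$ reaches $\delta_0$. By Dini's theorem, this sum tends to zero uniformly on compact time intervals as $n\to\infty$. This proves (W2).

For (W3), let $y^n$ and $z^n$ be the envelopes of $V_0^n$ and $V_0^n-V_0$, built with the same $L$. Let $(V^n,\sigma^n)$ be the solution given by Proposition~\ref{prop:exist}. We have $y^n\le y+z^n$ and $\tn{z^n}_r\to0$. With probability tending to one, $\sup_{t\le1}m_L(z^n)<\delta_1/2$, and then $\sigma^n\ge\tau\wedge1$. By Proposition~\ref{prop:stab}, each block $\Delta_j(V^n-V)$ tends to zero in probability, uniformly on $[0,\sigma^n\wedge\tau\wedge1]$. The high frequencies are controlled by $\|M_0\Delta_j(V^n-V)\|\le2y_j+z_j^n$, so the convergence holds in $X$.
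\end{proof}

\subsection{Global existence}
When $L=0$, the bound \eqref{eq:y} is uniform in time.

\begin{theorem}\label{thm:global}
Let $s\in[\frac12,1]$ and $V_0\in X$. There is a solution $(V,\tau)$, continuous in $X$ and unique as in Theorem~\ref{thm:local}, such that
\[
\PP(\tau=\infty)\ge1-C\big(\nu^{-2}\|V_0\|_X\big)^p,\qquad
\E\sup_{t\le\tau}\|e^{\kappa\nu^2tA}V(t)\|_X^p\le C\|V_0\|_X^p,
\]
where $C=C(s,r,p)$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:exist} with $L=0$, and let $\tau=\sigma$. Put $Y^p=\sum_j2^{rpj}[y_j]_j$. Then $\E Y^p\le C\|V_0\|_X^p$ and $\|M_tV(t)\|_{B^r_{2,p}}\le Y$. By \eqref{eq:mL}, $m_0(y(t))\le\nu^{-2}Y$ for all $t$. Thus $\tau=\infty$ unless $Y\ge\delta_1\nu^2$, and Markov's inequality gives the first bound. The uniqueness argument is unchanged.
\end{proof}

\begin{remark}\label{rem:compare}
For any $\alpha,\sigma>0$ and $r\ge\max(\sigma s,3-2s)$, we have $\G^{\sigma,s}_{\alpha+\eta}\subset X^{r,p}_{\eta,s}\subset\G^{\sigma,s}_\eta$. The local result of \cite{HLL} therefore extends to $s>\frac12$, and the global one to $s\ge\frac12$. There is no restriction on $\sigma$, and $\alpha$ need not depend on $\varepsilon$.
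\end{remark}

\section{Analytic solutions}\label{sec:an}

We now allow any $s\in[0,1]$ and use the conjugation of \cite{BNSW,HLL}. Let $\phi>0$, $0\le\beta\le\nu^2/4$ and $h(t)=\phi+\beta t-\nu W_t$. We stop $h$ no later than its first zero, so that $h\ge0$. By It\^o's formula, up to the stopping time, $V$ solves \eqref{eq:abs} exactly when $U=e^{hA^s}V$ solves
\begin{equation}\label{eq:U}
\partial_tU+DU+B_h(U,U)=0,\qquad D=\tfrac12\nu^2A^{2s}-\beta A^s\ge0.
\end{equation}
Here $B_h$ is given by \eqref{eq:B}, with each summand multiplied by $q_h=e^{-h(|\xi|^s+|\zeta|^s-|k|^s)}$. We have
\begin{equation}\label{eq:q}
0<q_h\le1,\qquad1-q_h\le2h\min(|\xi|,|\zeta|)^s.
\end{equation}
Let $\|f\|_{\rho,q}=\sum_k|k|^qe^{\rho|k|}|\hat f_k|$. By \eqref{eq:symbol},
\begin{equation}\label{eq:wiener}
\|B_h(f,g)\|_{\rho,1}\le\|f\|_{\rho,2}\|g\|_{\rho,1}+\|f\|_{\rho,1}\|g\|_{\rho,2}.
\end{equation}
A solution is called \emph{analytic} if, on each compact time interval, it is bounded in $\|\cdot\|_{\rho,1}$ for some $\rho>0$. A \emph{Galerkin approximation} is obtained by inserting the projection onto $|k|\le J$ before and after some or all terms of the equation.

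\begin{lemma}\label{lem:CK}
Let $h\ge0$ be continuous on $[0,T]$. Equation \eqref{eq:U} has at most one analytic solution with given data. If Galerkin approximations are bounded in $\|\cdot\|_{\rho,1}$ on $[0,T]$, uniformly in $J$, then they converge coefficientwise to an analytic solution. This solution is adapted if $h$ is.
\end{lemma}

\begin{proof}
Two analytic solutions are bounded by some $K$ in some norm $\|\cdot\|_{\rho_0,2}$. By \eqref{eq:wiener}, the norm $\|\cdot\|_{\rho_0-4Kt,1}$ of their difference does not increase. So they agree on $[0,\rho_0/(4K)]$, and we iterate. Under the uniform bound, each Fourier coefficient of the approximations is Lipschitz in time, uniformly in $J$. The Arzel\`a--Ascoli theorem gives limit points, and these are analytic solutions. By uniqueness the whole sequence converges, which gives adaptedness.
\end{proof}

The case $s=0$ of the next result is the random damping theorem of \cite{HLL}.

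\begin{theorem}\label{thm:analytic}
Let $s\in[0,1)$, $0<\rho_1<\rho_0$ and $\|V_0\|_{\rho_0,1}<\infty$. Almost surely, \eqref{eq:abs} has a unique local analytic solution. For every $\varepsilon\in(0,1)$ and all sufficiently large $\nu$, with probability at least $1-\varepsilon$ this solution is global and $\|V(t)\|_{\rho_1,1}\le Ce^{-\nu^2t/4}$.
\end{theorem}

\begin{proof}
Take $\beta=\nu^2/4$ and $\phi=2\log(1/\varepsilon)$. Then $D\ge\nu^2/4$, and $h$ stays positive with probability $1-e^{-2\phi\beta/\nu^2}=1-\varepsilon$. Let $\rho_2=(\rho_0+\rho_1)/2$. Since $s<1$, the number $E_0=\|e^{\phi A^s}V_0\|_{\rho_2,1}$ is finite. Put
\[
\rho(t)=\rho_2-16\nu^{-2}E_0(1-e^{-\nu^2t/4}),\qquad E(t)=\|U(t)\|_{\rho(t),1}.
\]
While $h\ge0$ and $\rho\ge\rho_1$, the Galerkin approximations satisfy
\[
E'+\tfrac14\nu^2E\le\big(2E-4E_0e^{-\nu^2t/4}\big)\|U\|_{\rho,2}.
\]
A continuity argument gives $E\le E_0e^{-\nu^2t/4}$. Lemma~\ref{lem:CK} yields $U$, and hence $V=e^{-hA^s}U$, until $h$ reaches $0$ or $\rho$ reaches $\rho_1$. The latter never happens if $\nu^2>16E_0/(\rho_2-\rho_1)$. Uniqueness follows from the same lemma, since $e^{hA^s}$ preserves analyticity for $s<1$.
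\end{proof}

\section{Ill-posedness}\label{sec:ill}

The first two constructions take place on short intervals $[0,T]$, where $T$ depends on a large frequency $N\in2\pi\mathbb N$. In both we use \eqref{eq:U} with
\begin{equation}\label{eq:stop}
\beta=0,\qquad\tau=T\wedge\inf\{t:\nu|W_t|\ge\phi\},\qquad h(t)=\phi-\nu W_{t\wedge\tau}\in[0,2\phi].
\end{equation}
We prescribe $U(0)$, so that $V_0=e^{-\phi A^s}U(0)$ is deterministic and $V=e^{-hA^s}U$ solves \eqref{eq:abs} on $[0,\tau]$. We choose $\phi$ with $\phi/\sqrt T\to\infty$, so that $\PP(\tau=T)\to1$. All estimates on $U$ are uniform over continuous functions $h$ with values in $[0,2\phi]$. The symbols $o(\cdot)$ refer to $N\to\infty$.

\subsection{Noise of order at most one half}
Let $Y_{\rho,q}$ be the space of even complex functions of $z$ with zero mean and finite norm
\[
|f|_{\rho,q}=\sum_{m\in2\pi\mathbb Z}|m|^qe^{\rho|m|}|\hat f_m|.
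\]
Let $\Pi$ remove the mean in $z$. For a real even trigonometric polynomial $\su(z)$, the linearization at the shear flow $\su e_1$ involves the operator
\[
\sL f=\Pi\Big(\su f-\su'\int_0^zf\Big).
\]
It is bounded on $Y_{\rho,q}$, uniformly for $\rho\le1$ and $q\le2$. The eigenvalue condition in the next proof is that of \cite{Ren}.

\begin{lemma}\label{lem:spec}
There are $\su$ with zero mean, $\gamma>0$ and $\rho_0\in(0,1]$ such that the following hold.
\begin{itemize}
\item[(i)] For each $\delta>0$, $|e^{-it\sL}f|_{\rho,q}\le C_\delta e^{(\gamma+\delta)|t|}|f|_{\rho,q}$ for $t\in\mathbb R$, $\rho\in[0,\rho_0]$ and $q\in\{0,1,2\}$.
\item[(ii)] On $Y_{0,0}$, the spectrum of $\sL$ in $\{\im c\ge\gamma/2\}$ is finite and lies in $\{\im c\le\gamma\}$. There is an eigenfunction $\chi\in Y_{\rho_0,1}$ whose eigenvalue has imaginary part $\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\su$ be a Fej\'er mean of $\operatorname{sgn}\cos2\pi z$, and put $\mathcal D(c)=\int_0^1(\su-c)^{-2}dz$. Since $\su(z+\frac12)=-\su(z)$,
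\[
\mathcal D(iy)=\int_0^1\frac{\su^2-y^2}{(\su^2+y^2)^2}\,dz\qquad(y>0).
\]
We have $\mathcal D(2i)<0$ because $|\su|\le1$, while $\mathcal D(i/2)\to12/25$ as the degree of $\su$ grows. Fix a large degree, so that $\mathcal D$ has a zero in the upper half-plane. The function $\mathcal D$ is holomorphic off $[-1,1]$, and $c^2\mathcal D(c)\to1$ at infinity. So it has finitely many zeros in each set $\{|\im c|\ge\epsilon\}$, $\epsilon>0$, and they are symmetric under conjugation. Let $c_0$ be a zero with maximal imaginary part $\gamma$. Choose $\rho_0$ so that $|\im\su|\le\gamma/4$ on the strip $|\im z|\le2\rho_0$.

Let $|\im c|\ge\gamma/2$, and write $\psi=\int_0^zg$. The equation $(\sL-c)g=f$ means that, for some constant $b$,
\[
\Big(\frac\psi{\su-c}\Big)'=\frac{f+b}{(\su-c)^2}.
\]
If $\mathcal D(c)\ne0$, periodicity determines $b$, and the unique solution is
\[
g=\partial_z\Big((\su-c)\int_0^z\frac{f+b}{(\su-c)^2}\Big),\qquad
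b=-\frac1{\mathcal D(c)}\int_0^1\frac f{(\su-c)^2}\,dz.
\]
The function $1/(\su-c)$ is bounded and holomorphic on the strip. Hence this formula bounds the resolvent on $Y_{\rho,q}$, uniformly in $\rho\le\rho_0$ and locally uniformly in $c$. Taking $c=c_0$, $f=0$ and $b=1$ produces $\chi$, which proves (ii). For (i), integrate $e^{-itc}(c-\sL)^{-1}$ over a rectangle with horizontal sides $\im c=\pm(\gamma+\delta)$. Its vertical sides are placed far enough out for the Neumann series to apply.
\end{proof}

Put $\mu=0$ if $s<\frac12$, and $\mu=\nu^2/2$ if $s=\frac12$.

\begin{proposition}\label{prop:KH}
Let $s\in[0,\frac12]$, $a\gamma>\mu$ and $\kappa\in(0,1)$. Let $\ell=\ell_N$ satisfy $\ell\to\infty$ and $\ell/N\to0$. For large $N$, there is an analytic solution $(V,\tau)$ with $\tau\le C\ell/N$ and
\[
V_0=e^{-\phi A^s}\big(a\su+2e^{-\ell}\re(\chi e^{iNx_1})\big)e_1,\qquad\phi=o(1),
\]
such that $\PP\big(\max_{|k|\ge N}|\hat V_k(\tau)|\ge e^{-2\kappa\ell}\big)\to1$.
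\end{proposition}

\begin{proof}
Put $\Lambda=a\gamma-\mu>0$ and $\mathcal L_n=-ian\sL-\mu|n|$. By Lemma~\ref{lem:spec}(ii), we can fix $\delta\in(0,\kappa\Lambda/8)$ such that the spectrum of $\mathcal L_1$ on $Y_{0,0}$ lies in $\{\re=\Lambda\}\cup\{\re<\Lambda-3\delta\}$. In \eqref{eq:stop}, take
\[
T=\frac{(1-\kappa)\ell}{(\Lambda+2\delta)N},\qquad\phi=\min(\ell,N/\ell)^{1/4}(\ell/N)^{1/2}.
\]
Then $\phi/\sqrt T\to\infty$, $\phi\to0$ and $\phi N^s=o(\ell)$. We look for
\[
U=\Big(ae^{-tD}\su+\sum_{n\in\mathbb Z}g_n(t,z)e^{inNx_1}\Big)e_1,\qquad g_{-n}=\overline{g_n},
\]
with $g_1(0)=e^{-\ell}\chi$ and $g_n(0)=0$ for $n\neq\pm1$. Equation \eqref{eq:U} becomes
\begin{equation}\label{eq:gn}
\partial_tg_n=N\mathcal L_ng_n+\mathcal E_n(t)g_n-\mathcal N_n,
\end{equation}
where $\mathcal N_n$ is the $n$th mode of $B_h(ge_1,ge_1)$. The remainder satisfies
\begin{equation}\label{eq:En}
|\mathcal E_nf|_{\rho,q}\le o(N)|n||f|_{\rho,q}+\nu^2|f|_{\rho,q+1}\qquad(\rho\le\rho_0,\ q\le1).
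\end{equation}
Indeed, by \eqref{eq:q}, replacing $q_h$ by $1$ and $e^{-tD}\su$ by $\su$ costs $O((\phi+T)N|n|)$. The symbol $\frac12\nu^2(N^2n^2+m^2)^s$ of $D$ differs from $\mu N|n|$ by at most $o(N)|n|+\nu^2|m|$.

\emph{Step 1: upper bound.} For $q\in\{0,1\}$, define
\[
|f|^*_{\rho,q}=\int_{\mathbb R}e^{-(\gamma+\delta/a)|t|}|e^{-it\sL}f|_{\rho,q}\,dt.
\]
By Lemma~\ref{lem:spec}(i), this norm is equivalent to $|f|_{\rho,q}$, uniformly in $\rho$, and
\[
|e^{t\mathcal L_n}f|^*_{\rho,q}\le e^{(\Lambda+\delta)|n|t}|f|^*_{\rho,q}\quad(t\ge0),\qquad
\partial_\rho|f|^*_{\rho,q}\ge c|f|_{\rho,q+1}.
\]
Set $\sigma(t)=1+(\Lambda+2\delta)N(T-t)$, $\rho(t)=\frac14\rho_0(2-t/T)$ and
\[
E=\sum_ne^{\sigma|n|}\big(|n||g_n|^*_{\rho,0}+|g_n|^*_{\rho,1}\big)\asymp\sum_{n,m}(|n|+|m|)e^{\sigma|n|+\rho|m|}|\hat g_{n,m}|.
\]
Let $F_1$ and $F_2$ be the last sum with an extra factor $|n|$ and $|m|$, respectively. The symbol of the interaction between the modes $(n_1,m_1)$ and $(n_2,m_2)$ is at most $N(|n_1|+|m_1|)(|n_2|+|m_2|)$. Therefore
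\begin{equation}\label{eq:Nn}
|\mathcal N_1|_{0,0}\le CNe^{-\sigma}E^2,
\end{equation}
and the contribution of $\mathcal N$ to $E'$ is at most $CNE(F_1+F_2)$. Together with \eqref{eq:En}, this gives
\[
E'\le-\big(c\delta N-o(N)-CNE\big)F_1-\big(c/T-C-CNE\big)F_2.
\]
We have $E(0)\le Ce^{-\kappa\ell}$, $T\to0$ and $NT\le C\ell$. For large $N$, both brackets are therefore positive while $E\le2E(0)$. It follows that
\begin{equation}\label{eq:Eup}
E(t)\le Ce^{-\kappa\ell}\qquad(0\le t\le T).
\end{equation}
To justify the computation, insert the Galerkin projection in $\mathcal E_n$ and $\mathcal N_n$ only. This gives an ordinary differential equation for finitely many $g_n\in Y_{\rho_0,1}$, obeying the same estimates. Lemma~\ref{lem:CK} then provides an analytic solution satisfying \eqref{eq:Eup}.

\emph{Step 2: lower bound.} Since $\rho\ge\rho_0/4$, estimate \eqref{eq:Eup} implies
\begin{equation}\label{eq:tail}
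\sum_{|m|>4\ell/\rho_0}|m||\hat g_{1,m}|\le Ce^{-\sigma}e^{-(1+\kappa)\ell}.
\end{equation}
Combining \eqref{eq:gn}--\eqref{eq:tail} and using $\ell=o(N)$, we obtain
\[
|\partial_tg_1-N\mathcal L_1g_1|_{0,0}\le o(N)|g_1|_{0,0}+CNe^{-\sigma-2\kappa\ell}.
\]
Let $P_+$ be the Riesz projection for the spectrum of $\mathcal L_1$ on $\{\re=\Lambda\}$, and let $P_-=I-P_+$. Their ranges carry the equivalent norms
\[
|f|_+=\sup_{t\ge0}e^{(\Lambda-\delta)t}|e^{-t\mathcal L_1}f|_{0,0},\qquad
|f|_-=\sup_{t\ge0}e^{-(\Lambda-3\delta)t}|e^{t\mathcal L_1}f|_{0,0}.
\]
The group $e^{t\mathcal L_1}$ expands the first norm at rate at least $\Lambda-\delta$, and the second at rate at most $\Lambda-3\delta$. Thus $Z=|P_+g_1|_+-|P_-g_1|_-$ satisfies, for large $N$,
\[
Z'\ge(\Lambda-2\delta)NZ-CNe^{-\sigma-2\kappa\ell},\qquad Z(0)=e^{-\ell}|\chi|_+.
\]
Now $e^{-\sigma-\kappa\ell}\le e^{-\ell+(\Lambda+2\delta)Nt}$ and $4\delta NT\le\kappa\ell/2$. Integration gives
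\[
Z(T)\ge e^{-\ell+(\Lambda-2\delta)NT}\big(|\chi|_+-Ce^{-\kappa\ell/2}\big)\ge ce^{-3\kappa\ell/2}.
\]
By \eqref{eq:tail}, there is $|m|\le4\ell/\rho_0$ with $|\hat g_{1,m}(T)|\ge c\ell^{-1}e^{-3\kappa\ell/2}$. On the event $\{\tau=T\}$, passing from $U$ to $V$ multiplies this coefficient by at least $e^{-2\phi(2N)^s}=e^{-o(\ell)}$.
\end{proof}

\subsection{Regularity below \texorpdfstring{$3-2s$}{3-2s}}
A field with horizontal frequency $N$ and bounded vertical frequency has a vertical velocity $N$ times larger than itself. We use it to mix a wave of vertical frequency $N$ before the noise can act.

\begin{proposition}\label{prop:mix}
Let $s\in[\frac12,1]$, $0<r<3-2s$ and $p>0$. There are analytic solutions $(V^n,\tau_n)$ and numbers $T_n\to0$, with $\tau_n\le T_n$, such that $\|V^n(0)\|_{B^r_{2,p}}\to0$ and $\|V^n(\tau_n)\|_{B^r_{2,\infty}}\to\infty$ in probability.
\end{proposition}

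\begin{proof}
Fix a real function $\psi\ne0$ on $\mathbb R^2$ whose Fourier transform is smooth and supported in $\{\frac12\le|\xi'|\le1\}$. Let $\psi_N(x')=\sum_{n\in\mathbb Z^2}\psi(N(x'+n))$. Its Fourier coefficients have bounded $\ell^1$ norm, and $\|\psi_N\|\le C/N$. Fix a large $R$ and put
\[
\alpha=R^{-r/2}N^{1-r},\qquad T=\frac R{\alpha N^2},\qquad\phi=N^{-s}(N^{2s}T)^{1/4}.
\]
Since $r<3-2s$, we have $N^{2s}T\to0$. Hence $\phi N^s\to0$ and $\phi/\sqrt T\to\infty$. Take $U(0)=U^b_0+g_0$, where
\[
U^b_0=\alpha\psi_N(x')\cos(2\pi z)\,e_1,\qquad g_0=\alpha\psi_N(x')\cos(Nz)\,e_2.
\]
Then $\|V_0\|_{B^r_{2,p}}\le C\alpha N^{r-1}=CR^{-r/2}$. Let $U^b=e^{-tD}U^b_0$ and $g=U-U^b$. Equation \eqref{eq:U} reads
\begin{equation}\label{eq:g}
\partial_tg+Dg+\mathcal Wg+\mathcal F=0.
\end{equation}
Here $\mathcal Wg$ is the part of $B_h(U^b,g)$ that comes from $w(U^b)\partial_zg$. The term $\mathcal F$ is the sum of the horizontal part of $B_h(U^b,g)$ and of $B_h(g,U^b)$, $B_h(U^b,U^b)$ and $B_h(g,g)$.

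\emph{Step 1: an analytic bound.} With a constant $C_2$ to be chosen, put
\[
\varpi(k)=1+\frac{N^{1/2}}{\langle k_3\rangle},\qquad\fn(k)=1+\frac{|k|}N,\qquad
\Phi(t,k)=\Big(2-\frac tT\Big)\frac{|k|}N+C_2\alpha N(T-t)|k_3|,
\]
and $E_q(f)=\sum_k\varpi\,\fn^qe^\Phi|\hat f_k|$. The function $\Phi$ is subadditive in $k$. On the spectrum of $U^b$ we have $|k_3|=2\pi$, $|k|\le2N$, and $\Phi\le5$ for large $N$. Shifting $k$ by such a frequency changes the weight by a bounded factor. Consequently,
\begin{equation}\label{eq:W}
E_1(\mathcal Wg)\le C_3\alpha N\sum_k|k_3|\varpi\,\fn\,e^\Phi|\hat g_k|,
\end{equation}
where $C_3$ does not depend on $C_2$ or $R$. We take $C_2=C_3$.

The two terms of $\mathcal F$ that are linear in $g$ have $E_1$ norm at most $CN\alpha E_2(g)$. Also, $E_1(B_h(U^b,U^b))\le CN^{3/2}\alpha^2$. For the quadratic term, let $k=\xi+\zeta$. Since $|\zeta_3|\le|k_3|+|\xi_3|$, we have $\varpi(k)|\zeta_3|\le|\zeta_3|+2N^{1/2}\langle\xi_3\rangle$. Hence
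\[
\varpi(k)\Big(|\zeta'|+\frac{|\xi'||\zeta_3|}{\langle\xi_3\rangle}\Big)\le CN^{3/2}\varpi(\xi)\fn(\xi)\fn(\zeta).
\]
Writing $E_q=E_q(g)$, we conclude that
\begin{equation}\label{eq:F}
E_1(\mathcal F)\le C(N\alpha+N^{3/2}E_1)E_2+CN^{3/2}\alpha^2.
\end{equation}
Now $\partial_t\Phi=-(\fn-1)/T-C_2\alpha N|k_3|$. The second term absorbs \eqref{eq:W}, and $D\ge0$. Since $TN^2\alpha=R$, the Galerkin approximations satisfy
\[
TE_1'+E_2\le E_1+CR\big(N^{-1}+N^{-1/2}E_1/\alpha\big)E_2+CRN^{-1/2}\alpha.
\]
For large $N$, this gives $TE_1'\le E_1+\alpha$ as long as $E_1\le N^{1/4}\alpha$. Initially $E_1\le C_R\alpha$, because $\varpi\le2$ and $\Phi\le4+C_2R$ on the spectrum of $g_0$. Therefore
\begin{equation}\label{eq:gbd}
E_1(g(t))\le C_R\alpha\qquad(0\le t\le T),
\end{equation}
and Lemma~\ref{lem:CK} provides an analytic solution with this bound.

\emph{Step 2: reduction to transport.} Since $\Phi\ge|k|/N$, \eqref{eq:gbd} gives $\sum_k\varpi\,\fn^2|\hat g_k|\le C_R\alpha$. Let $w=w(U^b_0)$. We claim that
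\begin{equation}\label{eq:transport}
\|\partial_tg+w\partial_zg\|_{L^\infty}=o(\alpha/T).
\end{equation}
The term $Dg$ is at most $C_RN^{2s}\alpha$. The estimates leading to \eqref{eq:F}, without the exponential weight, bound $\mathcal F$ by $C_RN^{3/2}\alpha^2$. In $\mathcal Wg$, replacing $q_h$ by $1$ and $U^b$ by $U^b_0$ costs $C_R(\phi N^s+N^{2s}T)N^2\alpha^2$. Removing $\mathcal P$ affects only the modes with $k_3=0$, for which $|\zeta_3|=2\pi$, and so costs $C_RN\alpha^2$. This proves \eqref{eq:transport}. We also have $\|e^{-hA^s}g-g\|_{L^\infty}\le C_R\phi N^s\alpha=o(\alpha)$.

Both $|w|$ and $|\partial_zw|$ are at most $C\alpha N$. So the characteristic that reaches height $z$ at time $T$ starts at $z-Tw(x',z)+O(R^2/N^2)$. Let $v=V(T)\cdot e_2$ on the event $\{\tau=T\}$. Uniformly for $|X|\le2$ and all $z$,
\[
\alpha^{-1}v(X/N,z)=\re\big(e^{iNz}f_R(X,z)\big)+o(1),
\]
where $f_R=\psi e^{iR\Psi}$ and $\Psi(X,z)=\partial_1\psi(X)\sin(2\pi z)/(2\pi)$.

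\emph{Step 3: growth of the norm.} Let $\delta^2_\epsilon$ be the centered second difference in the first variable, with step $\epsilon$. By Taylor's formula,
\[
\delta^2_{1/R}f_R=2f_R(\cos\partial_1\Psi-1)+O(1/R).
\]
The functions $\psi$ and $\partial_1^2\psi$ are real analytic and nonzero. So the $L^2$ norm of $\delta^2_{1/R}f_R$ on $\{|X|\le1\}\times[0,1]$ is bounded below, independently of large $R$. The Riemann--Lebesgue lemma now gives $\|\delta^2_{1/(NR)}v\|\ge c\alpha/N$ for large $N$. Since $0<r<2$, we have $\|\delta^2_\epsilon v\|\le C\epsilon^r\|v\|_{B^r_{2,\infty}}$. Therefore
\[
\|V(T)\|_{B^r_{2,\infty}}\ge c\alpha N^{r-1}R^r=cR^{r/2}.
\]
Let $R\to\infty$, choosing $N$ large for each $R$.
\end{proof}

\subsection{Summability index at least one}
For a shear flow the nonlinearity vanishes, and the solution is $S(t,0)V_0$.

\begin{proposition}\label{prop:p}
Let $s\in(0,1]$ and $r>0$. There is a shear flow $V_0\in B^r_{2,1}$ such that, almost surely, $\limsup_{t\downarrow0}\|S(t,0)V_0\|_{B^r_{2,\infty}}=\infty$.
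\end{proposition}

\begin{proof}
For $\lambda>0$, let $Q_\lambda(t)=e^{\lambda W_t-\lambda^2t/2}$, and let $T_\lambda$ be the time at which it first reaches $R>1$. Then $\PP(T_\lambda<\infty)=1/R$. If $\lambda'\ne\lambda$, the number $q=(\lambda^2+\lambda'^2)/(\lambda+\lambda')^2$ lies in $(\frac12,1)$, and $(Q_\lambda Q_{\lambda'})^q=Q_{q(\lambda+\lambda')}$ is a martingale. By optional stopping,
\[
\PP(T_\lambda\le T_{\lambda'}<\infty)\le\E\Big[\one_{T_\lambda<\infty}\big(Q_{\lambda'}(T_\lambda)/R\big)^q\Big]\le R^{-2q}.
\]
Thus distinct modes rarely both reach a high level.

For $m\le2^j$ a power of two, consider the vertical frequencies $\mathcal S_{j,m}=\{2\pi2^j(1+i/m):0\le i<m\}$, all in shell $j$. By Bonferroni's inequality and Brownian scaling, there is $R(m)\ge m$, independent of $j$, such that
\begin{equation}\label{eq:bonf}
\PP\Big(\max_{k\in\mathcal S_{j,m}}\sup_{t\ge0}S_k(t,0)\ge R(m)\Big)\ge\frac m{2R(m)}.
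\end{equation}
Form a sequence $(m_n)$ by listing the numbers $m=16^l$, $l\ge1$, each repeated $\lceil R(m)/m\rceil$ times. With $R_n=R(m_n)$ and $a_n=m_n^{3/4}/R_n$, we have $\sum a_n<\infty$ and $\sum m_n/R_n=\infty$.

Starting from $t_1=1$, choose increasing shells $j_n$ and times $t_n$ as follows. By scaling, we can take $j_n$ so large that the event in \eqref{eq:bonf}, for $\mathcal S_n=\mathcal S_{j_n,m_n}$ and restricted to $t\le t_n/2$, has probability at least $m_n/(4R_n)$. Then take $t_{n+1}\le t_n/2$ so small that $\min_{k\in\mathcal S_n}S_k(t_{n+1},0)\ge\frac12$ with probability at least $1-2^{-n}$. The events
\[
\Big\{\max_{k\in\mathcal S_n}\ \sup_{t_{n+1}\le t\le t_n}S_k(t,t_{n+1})\ge R_n\Big\}
\]
are independent, and their probabilities are not summable. By the two Borel--Cantelli lemmas, almost surely there are infinitely many $n$ for which $S_k(t,0)\ge R_n/2$ for some $k\in\mathcal S_n$ and $t\le t_n$. Set
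\[
V_0=\sum_na_n2^{-rj_n}m_n^{-1/2}\sum_{k\in\mathcal S_n}\cos(kz)\,e_1\in B^r_{2,1}.
\]
At these times, $\|S(t,0)V_0\|_{B^r_{2,\infty}}\ge ca_nm_n^{-1/2}R_n=cm_n^{1/4}\to\infty$.
\end{proof}

We can now prove the negative statements of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:ill}
\begin{itemize}
\item[(i)] Let $s\le\frac12$ and $V_*=a\su e_1$ with $a\gamma>\mu$. For any $r,r'>0$, there are analytic solutions $(V^n,\tau_n)$, with $\tau_n\le T_n$ for numbers $T_n\to0$, such that
\[
\|V^n(0)-V_*\|_{H^{r'}}\to0,\qquad\|V^n(\tau_n)\|_{B^r_{2,\infty}}\to\infty\quad\text{in probability}.
\]
The same holds with the two norms replaced by $\|e^{\eta'A^\theta}\cdot\|$ and $\|e^{\eta A^\theta}\cdot\|$, for any $\theta\in(0,1)$ and $\eta,\eta'>0$. If $s<\frac12$, one may also take $V_*=0$.
\item[(ii)] Let $r,p\in(0,\infty)$. If $s\le\frac12$, or $r<3-2s$, or $p\ge1$, then \eqref{eq:abs} is not locally well-posed in $B^r_{2,p}$.
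\end{itemize}
\end{theorem}

\begin{proof}
For (i), apply Proposition~\ref{prop:KH}. In the Sobolev case take $\ell=(r'+1)\log N$ and $2\kappa(r'+1)<r$. In the Gevrey case take $\ell=(\eta'+1)N^\theta$ and $2\kappa(\eta'+1)<\eta$. If $s<\frac12$, every $a>0$ is allowed, and a diagonal argument with $a\to0$ gives $V_*=0$.

For (ii), suppose that the problem is well-posed. If $s\le\frac12$ use (i) with $r'>r$, and if $s>\frac12$ and $r<3-2s$ use Proposition~\ref{prop:mix}. The resulting analytic solutions are continuous in $B^r_{2,p}$. By (W2), they agree with the solutions in (W3). Since $\tau>0$ and $T_n\to0$, their norms at time $\tau_n$ are then bounded in probability, a contradiction. If $s>\frac12$ and $p\ge1$, take $V_0$ from Proposition~\ref{prop:p}. By (W2) and invariance under horizontal translations, the solution in (W1) is independent of $x'$. It therefore equals $S(t,0)V_0$, which is unbounded in $B^r_{2,p}$ near $t=0$.
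\end{proof}

\section{Conclusion}\label{sec:con}

Random diffusion of order $s$ regularizes the inviscid PE much as a viscosity of order $2s$ would, provided that solutions are measured by moments of order less than one. Each of the three conditions for local well-posedness has its own obstruction. Shear instability forces $s>\frac12$, mixing by the vertical velocity forces $r\ge3-2s$, and rare large excursions of the noise force $p<1$.

Two questions remain open. For $s\ge\frac12$ and fixed $\nu$, we do not know whether solutions are global with probability one or can blow up with positive probability. Also, the norm inflation results rule out the conjunction of uniqueness and continuous dependence, but they do not exhibit data for which no solution exists.

\appendix
\section{Nonlinear estimates}

\begin{proof}[Proof of Lemma~\ref{lem:bil}]
Since $M(k)\le M(\xi)M(\zeta)$ and only moduli of Fourier coefficients are used, we may take $M=1$. Let $\xi$, $\zeta$ and $k=\xi+\zeta$ lie in the shells $a$, $b$ and $j$. Put $l=\max(a,b)$, $i=\min(a,b)$ and $n=\min(i,j)$. Then $l\ge j-1$, and either $j\ge l-1$ or $i\ge l-1$. In both cases
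\begin{equation}\label{eq:app}
4^n\le4\cdot4^{j-l}4^i.
\end{equation}
Moreover, $|\xi|\min(|\zeta|,|k|)\le C2^{l+n}$. If $n=a$, this follows from $|\xi||\zeta|\le C2^{a+l}$. Otherwise $\min(|\zeta|,|k|)\le C2^n$ and $|\xi|\le C2^l$.

Let $f,g,h\ge0$ be sequences supported in the three shells. Write $F(m)=\|f(\cdot,m)\|_{\ell^2}$, and define $G$ and $H$ in the same way. For fixed $\xi_3$ and $\zeta_3$, one of the three horizontal sequences is supported on at most $C4^n$ points. The inequalities of Young and Cauchy--Schwarz give
\[
\sum_{\xi+\zeta=k}\frac{f_\xi g_\zeta h_k}{\langle\xi_3\rangle}
\le C2^n\sum_{\xi_3,\zeta_3}\frac{F(\xi_3)}{\langle\xi_3\rangle}G(\zeta_3)H(\xi_3+\zeta_3)
\le C2^n\|f\|_{\ell^2}\|g\|_{\ell^2}\|h\|_{\ell^2}.
\]
By \eqref{eq:symbol}, duality and \eqref{eq:app},
\[
\|\Delta_jB(\Delta_aU,\Delta_bV)\|\le C2^l4^nu_av_b\le C4^{j-l}2^l4^iu_av_b.
\]
Summing over $i\le l$ and $l\ge j-1$, separately for $a\le b$ and $b<a$, proves the lemma.
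\end{proof}

\end{document}
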